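\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{definition}[Theorem]{Definition}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\bH}{\mathbf H}
\newcommand{\sgn}{\operatorname{sgn}}
\let\e=\varepsilon \let\g=\gamma \let\l=\lambda \let\s=\sigma

\begin{document}

\title[Drift and velocity reversal on the East model]{Random walks on balanced kinetically constrained environments: drift and velocity reversal for the East model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
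We consider the random walk on $\bbZ$ with drift $2\e$ on particles and $-2\e$ on holes, in an East environment of density $1/2$ updated at rate $\l$. Avena, Blondel and Faggionato conjectured that for $\l=1$ its velocity is negative for all $\e\in(0,1/2]$. We show that, for every $\l$, the walk is ballistic for all but finitely many $\e$. We prove the conjectured sign for all $\e$ when $\l$ is large. When $\l=1$ we prove it in the whole perturbative range of those authors and near $\e=1/2$. In a slow environment the sign is instead reversed: the velocity becomes positive at a sharp threshold $\e\sim c_*\sqrt\l$, and is negative again at $\e=1/2$. The reversal at scale $\sqrt\l$ occurs for every one--spin facilitated model on $\bbZ$, including FA1f.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ABF1} Avena, Blondel and Faggionato investigated the $\e$--RW, a nearest--neighbor random walk on $\bbZ$ which is pushed to the right by the particles and to the left by the holes of a reversible particle system. When $2|\e|$ is below the spectral gap of the environment, the asymptotic velocity is given by a convergent series (cf.\ \cite{ABF2}, and \cite{KO} for a related expansion), and they proved that it is odd in $\e$. At density $1/2$ the two pushes cancel on average. Simulations on the East model nevertheless showed a drift, and \cite[Conjecture 4.3]{ABF1} asserts that the velocity is negative for $\e>0$. In support of this, the sign of the cubic term of the series was reduced to an unproved correlation inequality, and a degenerate walk with infinite jump rate was shown to move to the left.

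The law of large numbers has since been extended to all $\e$ by Blondel, Hil\'ario and Teixeira \cite{BHT}, and the antisymmetry by Blondel \cite{B}. As pointed out in \cite{B}, it is in general hard to decide whether the velocity vanishes. The criterion of \cite{BHT} concerns walks which jump in one direction only. On the exclusion process, the velocity vanishes for at most one density \cite{CKR}, and Huveneers and Simenhaus \cite{HS} found its sign for very fast and very slow dynamics. These two signs are inherited from the averaged walk and from the walk in the frozen environment, and they may differ. In our case both limiting walks are recurrent, so that any drift is produced by the dynamics itself.

Here we prove that such a drift exists, and that its direction depends on the update rate $\l$ of the environment. In Section \ref{sec:rev} we treat all one--spin facilitated models on $\bbZ$ at density $1/2$. Theorem \ref{thm:rev} states that, as $\l\to0$, the velocity behaves like
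\[
-\alpha\,\l^{1/2}(2\e)^3+\beta\,\l^{-1/2}(2\e)^5,\qquad \alpha,\beta>0,
\]
for $\e$ up to almost $\l^{1/4}$. The walk therefore turns around when $\e$ crosses a multiple of $\sqrt\l$. Current reversals are familiar in nonequilibrium physics (see e.g.\ \cite{M}), but to our knowledge none had been predicted for this model.

In Section \ref{sec:east} we specialize to the East model. We prove the correlation inequality proposed in \cite{ABF1} (Proposition \ref{prop:crit}). We then show that, for every $\l$, the velocity is non--zero outside a finite set of values of $\e$, and that it is negative whenever $0<\e\le c\sqrt\l$ (Theorem \ref{thm:east}). For large $\l$ this covers all $\e\in(0,1/2]$, while for small $\l$ the order $\sqrt\l$ is optimal and the velocity changes sign at least twice (Corollary \ref{cor:twice}). For $\l=1$, the rate used in \cite{ABF1}, we obtain the conjectured sign in the entire range where that paper constructs the velocity, and also near $\e=1/2$. \emph{The sign for $\l=1$ and intermediate $\e$ remains open.} By Corollary \ref{cor:twice}, no argument insensitive to the value of $\l$ can settle it.

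The proofs combine two tools. The first is a parity duality for the environment, of the kind known for cancellative systems \cite{G}; for the East model the underlying linear structure is that of the upper triangular matrix walk \cite{PS}. The second is a bound, valid for all $\e$, on the stationary density of the environment seen by the walker. It allows us to use the series of \cite{ABF1,ABF2} as an asymptotic expansion where it is not known to converge. Proofs are collected in Section \ref{sec:proofs}, and the required properties of the environments in Appendix \ref{app}.

\section{Preliminaries}

\subsection{Definitions}
Let $\Omega=\{0,1\}^\bbZ$ and let $\nu$ be the Bernoulli product measure of density $1/2$. We set $\s_x(\xi)=2\xi(x)-1$ and $\s_A=\prod_{x\in A}\s_x$ for finite $A\subset\bbZ$. The functions $\s_A$ form an orthonormal basis of $L^2(\nu)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\nu)$, $\|\cdot\|_1$ for the norm of $L^1(\nu)$, and $L^2_0$ for the subspace of centered functions. Let $\tau_x\xi=\xi(x+\cdot)$ and
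\[
Tf=f\circ\tau_1,\qquad \nabla=\tfrac12(T-T^{-1}),\qquad \Pi f=\nu(f).
\]
In a product of operators, $\s_x$ stands for multiplication by $\s_x$.

\begin{definition}{\bf (One--spin facilitated models)}\label{def:env}
Fix a finite nonempty set $U\subset\bbZ\setminus\{0\}$. Let $\xi^x$ be $\xi$ flipped at $x$, and set
\[
c_x(\xi)=1-\prod_{u\in U}\xi(x+u),\qquad
Kf(\xi)=\frac12\sum_{x\in\bbZ}c_x(\xi)\big[f(\xi)-f(\xi^x)\big].
\]
The environment with rate $\l>0$ is the Markov process $(\xi_t)_{t\ge0}$ with generator $-\l K$ and initial law $\nu$.
\end{definition}

Thus site $x$ is resampled at rate $\l$ provided that $x+U$ contains a hole. The East model corresponds to $U=\{1\}$ and FA1f to $U=\{-1,1\}$. The closure of $K$, still denoted by $K$, is self--adjoint in $L^2(\nu)$ and commutes with $T$. Its spectral gap $\g$ is positive. For the East model this is proved in \cite{AD,CMRT}. In general the Dirichlet form dominates the one for $\{u\}$, $u\in U$, which describes $|u|$ independent East models up to reflection. With $P_t=e^{-tK}$ and $\tilde P_t=P_t-\Pi$ we therefore have
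\begin{equation}\label{gap}
\|\tilde P_t\|\le e^{-\g t}.
\end{equation}
Note that $P_t$ and $\g$ always refer to rate one.

\begin{definition}{\bf ($\e$--RW)}
Let $\e\in[-1/2,1/2]$ and $\theta:=2\e$. The walk $(X_t)_{t\ge0}$ starts at $0$ and jumps at the times of a rate one Poisson process $(N_t)_{t\ge0}$ independent of the environment. A jump from $x$ at time $t$ leads to $x\pm1$ with probability $\frac12(1\pm\theta\s_x(\xi_t))$.
\end{definition}

The abbreviation $\theta=2\e$ is used throughout. Positive constants $c,C$ may change from line to line. They may depend on $U$ and on the order $n$ of an expansion, but never on $\e$ or $\l$.

\subsection{Environment seen by the walker}
The process $\eta_t=\tau_{X_t}\xi_t$ has generator
\begin{equation}\label{gen}
L=L_0+\theta\s_0\nabla,\qquad L_0=-\l K+\tfrac12(T+T^{-1})-1 .
\end{equation}
This is a bounded perturbation of $-\l K$ in $L^2(\nu)$, so that $L$, $L^*$ and $K$ have the same domain. The following auxiliary result requires no smallness of $\e$.

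\begin{Proposition}\label{prop:dens}
For all $\l>0$ and $|\e|\le1/2$ there is a unique $h\in L^2(\nu)$ with $\nu(h)=1$ and $L^*h=0$. It satisfies $h>0$ a.s.\ and
\begin{equation}\label{hbound}
\|h\|\le C(1+\l^{-2}).
\end{equation}
Almost surely, $X_t/t$ converges to $v(\e,\l):=\theta\,\nu(\s_0h)$. The function $v(\cdot,\l)$ is real--analytic on the closed interval $[-1/2,1/2]$.
\end{Proposition}

The existence of the limit is known from \cite{BHT}. Since $v(-\e,\l)=-v(\e,\l)$ by \cite{B}, our results are stated for $\e>0$ only.

The operator $-L_0$ is invertible on $L_0^2$. We define
\begin{equation}\label{defa}
B=\nabla(-L_0)^{-1}(1-\Pi),\qquad u_0=1,\qquad u_{n}=B\s_0u_{n-1},\qquad a_n=\nu(\s_0u_{n-1}).
\end{equation}
These objects depend on $\l$ but not on $\e$. The next statement is the expansion of \cite{ABF1}, written with an exact remainder.

\begin{Proposition}\label{prop:exp}
We have $a_1=0$ and $a_k=0$ for even $k$. For all $\l>0$, $|\e|\le1/2$ and $n\ge1$,
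\begin{equation}\label{exp}
v(\e,\l)=\sum_{k=1}^na_k\theta^k+\theta^{n+1}\langle\s_0u_n,h\rangle .
\end{equation}
\end{Proposition}

\section{A class of environments with a velocity reversal}\label{sec:rev}

In this section $U$ is arbitrary. We introduce the correlation functions
\[
C_2(t)=\sum_{x}\langle\s_0,P_t\s_x\rangle,\qquad
C_3(s,t)=\sum_{x,z}\langle P_s\s_x,\s_0P_t\s_z\rangle .
\]
Let $W_1,\dots,W_4$ be independent copies of the hitting time of $1$ by a standard Brownian motion, and set
\begin{align}
\alpha&=\sqrt{\frac2\pi}\int_0^\infty\sum_{y<z}(z-y)\,\langle P_t\s_0,\s_y\s_z\rangle\,\frac{dt}{t^{3/2}},\label{alpha}\\
\beta&=\int_\bbR\bbE\Big[C_3\big(w^2(W_1+W_2),w^2(W_3+W_4)\big)\,C_2\big(w^2(W_2+W_3)\big)\Big]\,dw.\label{beta}
\end{align}

\begin{Theorem}\label{thm:rev}
The constants $\alpha$ and $\beta$ are finite and strictly positive. Fix $\delta\in(0,1/4)$. As $\l\to0$,
\begin{equation}\label{asym}
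v(\e,\l)=-\big(\alpha+o(1)\big)\,\l^{1/2}\theta^3+\big(\beta+o(1)\big)\,\l^{-1/2}\theta^5,
\end{equation}
uniformly in $0<\e\le\l^{1/4+\delta}$. In particular, with $c_*=\frac12\sqrt{\alpha/\beta}$ and for $\l$ small enough,
\[
\begin{cases}
v(\e,\l)<0&\text{if }\ 0<\e\le(1-\delta)c_*\sqrt\l,\\
v(\e,\l)>0&\text{if }\ (1+\delta)c_*\sqrt\l\le\e\le\l^{1/4+\delta}.
\end{cases}
\]
\end{Theorem}

Let us give an interpretation of the two terms, which is not used in the proof. The cubic term is local. In the East model, a walker oscillating between a particle and the hole on its right tends to be released to the left, since the hole allows the particle to flip. The quintic term involves sites at distance of order $\l^{-1/2}$. On this scale the walker is held between a stretch rich in particles on its left and a stretch rich in holes on its right. The latter relaxes faster, which favors escapes to the right.

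\section{The $\e$--RW on the East model}\label{sec:east}

We now take $U=\{1\}$. The following inequality is the hypothesis of \cite[Proposition 4.5]{ABF1}.

\begin{Proposition}\label{prop:crit}
For all $s,t>0$ and $y\ge1$,
\[
\bbE\big[\xi_0(0)\,(2\xi_t(y)-1)\,\xi_{t+s}(0)\big]>0 .
\]
\end{Proposition}

\begin{Theorem}\label{thm:east}
For the $\e$--RW on the East model at density $1/2$, the following holds.
\begin{itemize}
\item[(i)] For every $\l>0$ we have $\lim_{\e\to0}\e^{-3}v(\e,\l)<0$, and $v(\e,\l)\ne0$ for all but finitely many $\e\in[-1/2,1/2]$.
\item[(ii)] There is $c>0$ such that $v(\e,\l)<0$ whenever $0<\e\le\min\{c\sqrt\l,1/2\}$. In particular, for $\l$ large enough, $v(\e,\l)<0$ for all $\e\in(0,1/2]$.
\item[(iii)] We have $v(\e,1)<0$ whenever $0<2\e\le\g$.
\item[(iv)] For every $\l\le1$ we have $v(\e,\l)<0$ at $\e=1/2$, hence also for $\e$ close enough to $1/2$.
\end{itemize}
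\end{Theorem}

Theorem \ref{thm:rev} and items (ii) and (iv) give at once the following.

\begin{Corollary}\label{cor:twice}
For $\l$ small enough, $v(\cdot,\l)$ changes sign at least twice in $(0,1/2)$. For $\e>0$ small enough, $v(\e,1)<0<v(\e,\e^3)$.
\end{Corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:dens}}
We derive an inequality of Lasota--Yorke type and conclude with a weighted norm, in the manner of \cite{HM}.

Decomposing according to the jump times of the walk, we see that $e^{tL}f(\eta)=\bbE_\eta[f(\eta_t)]$ for a.e.\ $\eta$. Since $|X_t|\le N_t$ and $N_t$ is independent of the environment, for $f\ge0$ we have
\begin{equation}\label{sandwich}
e^{-t}P_{\l t}f\ \le\ e^{tL}f\ \le\ \sum_{x\in\bbZ}\bbP(N_t\ge|x|)\,P_{\l t}T^xf .
\end{equation}
The operators on the two sides are self--adjoint. Hence the same bounds hold for $Q_t:=(e^{tL})^*$. The operator $Q_t$ preserves positivity and integrals, so it is a contraction for $\|\cdot\|_1$. As $\sum_x\bbP(N_t\ge|x|)=1+2t$, the upper bound applied to $|f|$ and \eqref{gap} give
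\[
\|Q_tf\|\le(1+2t)\big(e^{-\l\g t}\|f\|+\|f\|_1\big).
\]
Let $t_0=1+12(\l\g)^{-2}$ and $G=1+2t_0$. Then $Ge^{-\l\g t_0}\le1/2$, and by iteration
\begin{equation}\label{LY}
\|Q_{nt_0}f\|\le2^{-n}\|f\|+2G\|f\|_1 .
\end{equation}
By the lower bound in \eqref{sandwich}, $Q_s-e^{-s}P_{\l s}$ preserves positivity, and it multiplies integrals by $1-e^{-s}$. Therefore
\begin{equation}\label{Doeblin}
\|Q_sf\|_1\le(1-e^{-s})\|f\|_1+e^{-s}e^{-\l\g s}\|f\|,\qquad f\in L^2_0 .
\end{equation}
Fix a positive multiple $s$ of $t_0$ with $e^{-\l\g s}\le1/(16G)$. The norm
$\|f\|_*=\|f\|_1+\frac{e^{-s}}{4G}\|f\|$ is equivalent to $\|\cdot\|$, and \eqref{LY} and \eqref{Doeblin} yield
\[
\|Q_sf\|_*\le\Big(1-\frac{e^{-s}}2\Big)\|f\|_1+\frac34\cdot\frac{e^{-s}}{4G}\|f\|,\qquad f\in L_0^2 .
\]
So $Q_s$ is a strict contraction of $L^2_0$ in this norm, and the norm of $Q_t$ on $L_0^2$ decays exponentially. It follows that $Q_s$ has a unique fixed point $h$ with $\nu(h)=1$, namely $h=\lim_nQ_{ns}1\ge0$. By uniqueness $Q_th=h$ for all $t$, that is $L^*h=0$. Inequality \eqref{LY} gives $\|h\|\le2G$, which proves \eqref{hbound}.

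Let $Z=\{h=0\}$. From $h\ge e^{-t}P_{\l t}h$ we get $\langle\mathbf 1_Z,P_{\l t}h\rangle=0$ for all $t$. Letting $t\to\infty$ shows that $\nu(Z)=0$.

For bounded $f$ we have $Q_t(fh)\to\nu(fh)h$, so the stationary process $(\eta_t)$ with initial law $h\nu$ is ergodic. The martingale $X_t-\theta\int_0^t\s_0(\eta_s)ds$ has predictable quadratic variation $t$, hence it is a.s.\ $o(t)$. This gives the law of large numbers under $h\nu$, and thus under the equivalent measure $\nu$.

Finally we display the dependence on $\theta$. On $L_0^2$, the operator $-L_\theta^*$ has the bounded inverse $V_\theta=\int_0^\infty Q_t\,dt$. We have $L^*_{\theta'}=L^*_\theta-(\theta'-\theta)\nabla\s_0$, and $\nabla$ takes values in $L^2_0$. Hence
\[
h_{\theta'}=h_\theta-(\theta'-\theta)V_\theta\nabla\s_0h_{\theta'},\qquad \theta,\theta'\in[-1,1].
\]
For $\theta'$ close to $\theta$, the Neumann series expresses $h_{\theta'}$ as a convergent power series in $\theta'-\theta$. \qed

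\subsection{Proof of Proposition \ref{prop:exp}}
The equation $L^*h=0$ reads $L_0h=\theta\nabla\s_0h$, that is
\begin{equation}\label{heq}
h=1-\theta B\s_0h .
\end{equation}
Iterating, $h=\sum_{k<n}(-\theta)^ku_k+(-\theta B\s_0)^nh$. Since $\nabla$ is antisymmetric and commutes with $L_0$, we have $B^*=-B$. Thus $\s_0(B\s_0)^{k-1}$ is antisymmetric for even $k$, and $a_k=\langle1,\s_0(B\s_0)^{k-1}1\rangle=0$. Also $a_1=\nu(\s_0)=0$. Finally,
\[
\langle\s_0,(-B\s_0)^nh\rangle=\langle(\s_0B)^n\s_0,h\rangle=\langle\s_0u_n,h\rangle .
\]
Inserting this in $v=\theta\langle\s_0,h\rangle$ gives \eqref{exp}. \qed

\begin{remark}
The scalar product of \eqref{heq} with $\s_0h$ gives $\nu(\s_0h^2)=\nu(\s_0h)$. Hence $v=-\theta\,\nu(\s_0(h-1)^2)$ for all $\e$ and $\l$. The open part of the conjecture thus says that $h$ deviates more from $1$, in mean square, when the origin is occupied than when it is empty.
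\end{remark}

\subsection{Estimates on the expansion}
Let $H(y)$ be the hitting time of $y$ by the rate one simple symmetric random walk started at $0$. We recall that $\bbP(H(y)>t)\le C|y|/\sqrt t$ and
\[
\bbE\,e^{-sH(y)}=r(s)^{|y|},\qquad r(s):=1+s-\sqrt{s^2+2s},\qquad r(s)+\frac1{r(s)}=2+2s .
\]
We set $R=r(\l K)$, so that $R^{|y|}=\bbE P_{\l H(y)}$, and we agree that $\sgn(0)=0$.

\begin{Lemma}\label{lem:B}
We have $\|B\|^2\le1/(\l\g(2+\l\g))$ and, with convergence in norm,
\begin{equation}\label{kernel}
B=\sum_{y\in\bbZ}\sgn(y)\,\bbE\big[\tilde P_{\l H(y)}\big]\,T^y .
\end{equation}
In particular,
\begin{equation}\label{a3}
u_1=\sum_{y\in\bbZ}\sgn(y)R^{|y|}\s_y,\qquad a_3=-\nu(\s_0u_1^2).
\end{equation}
\end{Lemma}

\begin{proof}
Apply the joint spectral theorem on $L^2_0$ to $\l K$ and $T$, with spectral variables $s\ge\l\g$ and $e^{i\varphi}$. Then $B$ is multiplication by
\[
\frac{i\sin\varphi}{1+s-\cos\varphi}=\frac{2i\,r(s)\sin\varphi}{1-2r(s)\cos\varphi+r(s)^2}=\sum_y\sgn(y)\,r(s)^{|y|}e^{iy\varphi}.
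\]
The maximum of its modulus over $\varphi$ is $(s^2+2s)^{-1/2}$. The formula for $a_3$ follows from $B^*=-B$.
\end{proof}

For $n\ge2$, $\bx\in\bbZ^n$ and $\bt\in[0,\infty)^{n-1}$, let $|\bt|=\sum_it_i$ and
\begin{gather*}
b(\bx,\bt)=\nu\big(\s_{x_1}\tilde P_{t_1}\s_{x_2}\cdots\tilde P_{t_{n-1}}\s_{x_n}\big),\qquad
\sgn(\bx)=\prod_{i<n}\sgn(x_{i+1}-x_i),\\
D(\bx)=\max_i\min_{j\ne i}|x_i-x_j|,\qquad M(\bx)=\max_i|x_i| .
\end{gather*}
Inserting \eqref{kernel} in \eqref{defa} and moving the shifts to the right, we obtain
\begin{equation}\label{an}
a_n=\sum_{\bx\in\bbZ^n:\,x_1=0}\sgn(\bx)\,\bbE\,b(\bx,\l\bH),
\end{equation}
where $\bH$ has independent coordinates $H_i$ distributed as $H(x_{i+1}-x_i)$.

For $J\subset\{1,\dots,n\}$ consider the moment
\[
m_J=\bbE\prod_{i\in J}\s_{x_i}(\xi_{t_1+\dots+t_{i-1}})
\]
of the rate one environment. Writing $\tilde P_t=P_t-\Pi$, we get
\begin{equation}\label{cuts}
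b(\bx,\bt)=\sum_{J_1,\dots,J_k}(-1)^{k-1}m_{J_1}\cdots m_{J_k},
\end{equation}
where the sum runs over the partitions of $\{1,\dots,n\}$ into intervals.

\begin{Lemma}\label{lem:b}
The function $b(\bx,\cdot)$ is Lipschitz, uniformly in $\bx$, and
\begin{equation}\label{bdecay}
|b(\bx,\bt)|\le Ce^{-c|\bt|-cD(\bx)} .
\end{equation}
\end{Lemma}

\begin{proof}
A given spin flips at rate at most $1/2$, so each $m_J$ is Lipschitz in $\bt$, uniformly in $\bx$. The first claim follows from \eqref{cuts}.

Let $i$ attain the maximum in $D(\bx)$. Each product in \eqref{cuts} has a factor $m_J$ with $i\in J$. Since $\s_{x_i}$ is centered, Lemma \ref{lem:speed} bounds this factor by $Ce^{C|\bt|-cD(\bx)}$, and the same bound follows for $|b|$. On the other hand $|b|\le e^{-\g|\bt|}$ by \eqref{gap}. A weighted geometric mean of the two bounds gives \eqref{bdecay}.
\end{proof}

\begin{Lemma}\label{lem:size}
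For $\l\le1$ we have $\|u_n\|\le C\l^{-n/4}$ for all $n\geq1$, and $|a_n|\le C\l^{-(n-3)/4}$ for odd $n\ge3$.
\end{Lemma}

\begin{proof}
For $\l\le1$ we have $\bbE e^{-c\l H(y)}=r(c\l)^{|y|}\le e^{-c'\sqrt\l|y|}$. Hence, if $x_1=0$, \eqref{bdecay} gives
\begin{equation}\label{term}
\bbE\,|b(\bx,\l\bH)|\le Ce^{-c\sqrt\l M(\bx)-cD(\bx)} .
\end{equation}
Join two indices $i\ne j$ when $|x_i-x_j|\le D(\bx)$, and call \emph{clusters} the components of the resulting graph. No index is isolated, so there are at most $\lfloor n/2\rfloor$ clusters. Choosing first one point in each cluster, we find
\begin{equation}\label{count}
\#\{\bx\in\bbZ^n:\ D(\bx)\le D,\ M(\bx)\le M\}\le C(D+1)^n(M+1)^{j},
\end{equation}
with $j=\lfloor n/2\rfloor$. Under the constraint $x_1=0$ the same holds with $j=\lfloor n/2\rfloor-1$. In both cases, by summation by parts, the sum over $\bx$ of the right side of \eqref{term} is at most $C\l^{-j/2}$. With \eqref{an} this proves the bound on $a_n$.

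Next expand both factors of $\langle u_n,u_n\rangle$ by \eqref{kernel}, and use $\tilde P_s\tilde P_t=\tilde P_{s+t}$ in the middle. We get a signed sum, over $\bx=(y'_n,\dots,y'_1,y_1,\dots,y_n)\in\bbZ^{2n}$, of expectations of $b(\bx,\bt)$. Here $|\bt|/\l$ is the sum of $2n$ independent hitting times, one for each step of the paths $0,y_1,\dots,y_n$ and $0,y'_1,\dots,y'_n$. So each term is again bounded by the right side of \eqref{term}. By \eqref{count} for $2n$ points, $\|u_n\|^2\le C\l^{-n/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rev}}
We first find the asymptotics of $a_3$ and $a_5$.

\begin{Lemma}\label{lem:three}
We have $\alpha\in(0,\infty)$, and $\l^{-1/2}a_3\to-\alpha$ as $\l\to0$.
\end{Lemma}

\begin{proof}
For $n=3$ we have $b=m_{\{1,2,3\}}$, and $D(\bx)$ is at least half the diameter of $\bx$. Moreover $b(\bx,0)=0$, because a product of three spins is centered under $\nu$. Interpolating between the two statements of Lemma \ref{lem:b},
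\begin{equation}\label{b3}
|b(\bx,\bt)|\le C\,(1\wedge|\bt|)^{2/3}\,e^{-c\operatorname{diam}(\bx)} .
\end{equation}
By \eqref{a3},
\[
a_3=-\sum_{x,z\neq0}\sgn(x)\sgn(z)\,g_\l(x,z),\qquad
g_\l(x,z):=\langle R^{|x|}\s_x,\s_0R^{|z|}\s_z\rangle .
\]
The tail bound on $H(y)$ gives $\bbE(1\wedge\l H(y))^{2/3}\le C|y|\sqrt\l$. Since $g_\l(x,z)=\bbE\,b((x,0,z),\l\bH)$, it follows from \eqref{b3} that $\l^{-1/2}|g_\l(x,z)|\le Ce^{-c(|x|+|z|)}$. We may therefore take the limit term by term.

For $k\ge1$, the function $\l^{-1/2}(1-r(\l s)^k)$ is bounded by $k\sqrt{2s}$ and converges to it. By the spectral theorem, $R^k\s_x=\s_x-k\sqrt{2\l}\,K^{1/2}\s_x+o(\sqrt\l)$ in $L^2(\nu)$. Hence
\[
(2\l)^{-1/2}g_\l(x,z)\longrightarrow|x|\,\Gamma(x;0,z)+|z|\,\Gamma(z;0,x),
\]
where, for $y\ne z$,
\[
\Gamma(x;y,z):=-\langle K^{1/2}\s_x,\s_y\s_z\rangle=\frac1{2\sqrt\pi}\int_0^\infty\langle P_t\s_x,\s_y\s_z\rangle\,\frac{dt}{t^{3/2}} .
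\]
The last identity comes from $\sqrt s=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-st})t^{-3/2}dt$. By \eqref{b3}, $\Gamma$ decays exponentially in the diameter of $\{x,y,z\}$. It is translation invariant and symmetric in $y,z$. Therefore
\begin{align*}
\lim_{\l\to0}\frac{a_3}{\sqrt\l}&=-2\sqrt2\sum_{x}\sum_{z\ne0}x\sgn(z)\,\Gamma(x;0,z)
=2\sqrt2\sum_{y\ne z}y\sgn(z-y)\,\Gamma(0;y,z)\\
&=-2\sqrt2\sum_{y<z}(z-y)\,\Gamma(0;y,z)=-\alpha,
\end{align*}
and $\alpha$ is finite. By Lemma \ref{lem:dual}, $\langle P_t\s_0,\s_y\s_z\rangle=p_t(\{0\},\{y,z\})\ge0$. This is strictly positive when $t>0$ and $\{y,z\}=\{0,u\}$ with $u\in U$. So $\alpha>0$.
\end{proof}

\begin{Lemma}\label{lem:five}
We have $\beta\in(0,\infty)$, and $\l^{1/2}a_5\to\beta$ as $\l\to0$.
\end{Lemma}

\begin{proof}
Consider \eqref{an} with $n=5$. By \eqref{term} and \eqref{count}, the terms with $M(\bx)\le\l^{-1/4}$ contribute $O(\l^{-1/4})$, and those with $D(\bx)>\l^{-1/8}$ contribute $o(1)$. We discard them.

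For small $\l$, each remaining $\bx$ has exactly two clusters, a triple $I$ and a pair $I^c$. Up to a translation, it can be written uniquely as
\[
x_i=z_i\quad(i\in I),\qquad x_i=\ell+z_i\quad(i\in I^c),\qquad \min_Iz_i=\min_{I^c}z_i=0,
\]
with $\ell\in\bbZ$. Since $|\ell|\le2M(\bx)$ and $\max_iz_i\le2D(\bx)$, the corresponding term is bounded by $Ce^{-c\sqrt\l|\ell|-c\max_iz_i}$. We write $\sqrt\l\sum_\ell$ as an integral over $w\in\bbR$, with $\ell=\lfloor w/\sqrt\l\rfloor$. By dominated convergence it is enough to find the limit for fixed $I$, $\bz$ and $w\ne0$. Note that such a configuration is not discarded once $\l$ is small.

The vector $\l\bH$ converges in law to $\bt$, where
\[
t_i=\begin{cases}0&\text{if $i$ and $i+1$ lie in the same cluster,}\\ w^2W_i&\text{otherwise.}\end{cases}
\]
As single spins are centered, \eqref{cuts} becomes
\[
b=m_{\{1,\dots,5\}}-m_{\{1,2\}}m_{\{3,4,5\}}-m_{\{1,2,3\}}m_{\{4,5\}} .
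\]
By Lemma \ref{lem:speed}, $m_J\to m_{J\cap I}\,m_{J\setminus I}$ as $|\ell|\to\infty$, locally uniformly in the times. The two subtracted terms thus vanish in the limit, unless $I=\{3,4,5\}$ or $I=\{1,2,3\}$. But if $I$ consists of three consecutive indices, its three spins are observed at the same limiting time, so that $m_I=0$. In all cases we conclude that
\[
\bbE\,b(\bx,\l\bH)\longrightarrow\bbE[m_I\,m_{I^c}],
\]
with the moments evaluated at the random times $\bt$.

We now sum over $\bz$. We have just seen that three consecutive indices give no contribution. For any other $I\ne\{1,3,5\}$, there are indices $i,i+1$ in the same cluster such that neither $i-1$ nor $i+2$ belongs to that cluster. Exchange $z_i$ and $z_{i+1}$. This preserves $m_Im_{I^c}$, since $t_i=0$. It changes the sign of the factor $\sgn(x_{i+1}-x_i)$. The other factors of $\sgn(\bx)$ are unchanged, because the adjacent ones depend only on the sign of $w$. So the sum over $\bz$ is zero.

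For $I=\{1,3,5\}$ the four steps alternate in direction, and $\sgn(\bx)=+1$. The sum of $m_Im_{I^c}$ over $\bz$ equals $C_3(t_1+t_2,t_3+t_4)\,C_2(t_2+t_3)$. Integrating over $w$ gives $\beta$, which is finite by the domination above.

By Lemma \ref{lem:dual}, all terms in the sums defining $C_2$ and $C_3$ are nonnegative. For $s,t>0$ and $u\in U$,
\[
C_2(t)\ge p_t(\{0\},\{0\})>0,\qquad C_3(s,t)\ge p_s(\{-u\},\{-u\})\,p_t(\{-u\},\{-u,0\})>0 .
\]
Hence $\beta>0$.
\end{proof}

We can now conclude. Let $\vartheta=\theta\l^{-1/4}$, so that $\vartheta\le2\l^\delta$, and fix $n\ge7$ with $(n-4)\delta>5/2$. By \eqref{exp}, \eqref{hbound} and Lemma \ref{lem:size},
\begin{align*}
|v(\e,\l)-a_3\theta^3-a_5\theta^5|
&\le C\sum_{k=7}^n\theta^k\l^{-(k-3)/4}+C\theta^{n+1}\l^{-n/4-2}\\
&=C\theta^5\l^{-1/2}\Big(\sum_{k=7}^n\vartheta^{k-5}+\vartheta^{n-4}\l^{-5/2}\Big).
\end{align*}
The bracket tends to zero uniformly in $\e\le\l^{1/4+\delta}$. Lemmas \ref{lem:three} and \ref{lem:five} now give \eqref{asym}, and the statement on the signs follows. \qed

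\subsection{Proof of Proposition \ref{prop:crit}}
By a time change we may take $\l=1$. Write $\xi(0)=(1+\s_0)/2$ and expand the product. By Lemma \ref{lem:dual} all four terms are nonnegative, so the expectation is at least
\[
\tfrac14\langle P_t\s_0,\s_yP_s\s_0\rangle\ge\tfrac14\,p_t(\{0\},\{0\})\,p_s(\{0\},\{0,y\}).
\]
The dual chain can go from $\{0\}$ to $\{0,y\}$ by adding $1,\dots,y$ and then removing $y-1,\dots,1$, in this order. So the right side is positive. \qed

\subsection{Proof of Theorem \ref{thm:east}, items (i)--(iii)}
Let $\phi_y=R^y\s_0$ for $y\ge1$. By Lemma \ref{lem:dual}, $R^{|y|}\s_y$ is a combination, with nonnegative coefficients, of the functions $\s_A$ with $\min A=y$. We have $\langle\s_A,\s_0\s_{A'}\rangle\ne0$ only if $A\triangle A'=\{0\}$. For nonempty sets with non--zero minima, this forces $\min A=\min A'<0$. By \eqref{a3} and translation invariance we obtain
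\begin{equation}\label{eastsum}
-a_3=\sum_{y\ge1}\nu(\s_y\phi_y^2)\ge\nu(\s_1\phi_1^2),\qquad
\|u_1\|^2=2\sum_{y\ge1}\|\phi_y\|^2\le\frac{2\|\phi_1\|^2}{1-r(\l\g)^2}.
\end{equation}

\begin{Lemma}\label{lem:quant}
There is a nondecreasing function $\Delta:(0,\infty)\to(0,1]$ such that $-a_3\ge\Delta(\l)\|\phi_1\|^2$ and $\Delta(1)>0.3$.
\end{Lemma}

\begin{proof}
The function $\phi_1$ changes sign when the spin at $0$ is flipped. Keeping only the term $x=0$ of the Dirichlet form, we get $\langle\phi_1,K\phi_1\rangle\ge\nu(c_0\phi_1^2)$. Since $\s_1=1-2c_0$, the claimed bound follows from \eqref{eastsum} with
\[
\Delta(\l)=1-\frac{2\langle\phi_1,K\phi_1\rangle}{\|\phi_1\|^2}=1-\frac{\int2s\,r(\l s)^2\varrho(ds)}{\int r(\l s)^2\varrho(ds)},
\]
where $\varrho$ is the spectral measure of $K$ associated with $\s_0$. We have
\[
K\s_0=\tfrac12\s_0-\tfrac12\s_0\s_1,\qquad K(\s_0\s_1)=\s_0\s_1-\tfrac12\s_0-\tfrac12\s_0\s_1\s_2 .
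\]
So $\varrho$ has mean $1/2$ and variance $1/4$. As $r$ is strictly decreasing, the weight $r(\l s)^2$ strictly lowers the mean, and $\Delta(\l)>0$. The function $sr'(s)/r(s)=-\sqrt{s/(s+2)}$ is decreasing. Hence $r(\l's)/r(\l s)$ is decreasing in $s$ for $\l'>\l$, and the same argument gives $\Delta(\l')\ge\Delta(\l)$.

Now let $\l=1$. The compression of $K$ to the span of $\s_0$ and $\s_0\s_1$ has eigenvalues $s_\pm=(3\pm\sqrt5)/4$, and the corresponding spectral weights of $\s_0$ are $w_\pm=\frac12(1\mp1/\sqrt5)$. Since $K\s_0$ lies in this span, $\varrho$ and $w_-\delta_{s_-}+w_+\delta_{s_+}$ have the same moments up to order three. Being a Laplace transform, $r^2$ has a nonnegative fourth derivative on $(0,\infty)$. It therefore lies above the cubic polynomial which is tangent to it at $s_-$ and at $s_+$. As $w_->0.723$ and $r(s_-)>0.544$, we deduce
\[
\int r^2\,d\varrho\ge w_-r(s_-)^2+w_+r(s_+)^2>0.213 .
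\]
On the other hand $2s\,r(s)^2=r(s)(1-r(s))^2\le4/27$. Thus $\Delta(1)>1-\frac{4}{27\cdot0.213}>0.3$.
\end{proof}

By \eqref{exp}, \eqref{hbound} and the lemma, $\e^{-3}v(\e,\l)\to8a_3<0$. The analytic function $v(\cdot,\l)$ is thus not identically zero, and it has finitely many zeros in $[-1/2,1/2]$. This proves (i).

For $n\ge3$ we have $a_n=-\langle u_1,\s_0u_{n-2}\rangle$, so that $|a_n|\le\|B\|^{n-3}\|u_1\|^2$. Suppose that $\theta>0$ and
\[
q:=\frac{\theta^2}{\l\g(2+\l\g)}<1 .
\]
Then $\theta^2\|B\|^2\le q$ by Lemma \ref{lem:B}, and the remainder in \eqref{exp} tends to zero. Summing over odd $n\ge5$ and using \eqref{eastsum}, we obtain
\begin{equation}\label{vneg}
v(\e,\l)\le-\theta^3\|\phi_1\|^2\Big(\Delta(\l)-\frac{2q}{(1-q)(1-r(\l\g)^2)}\Big).
\end{equation}

By Theorem \ref{thm:rev}, there is $\l_0>0$ such that (ii) holds for $\l\le\l_0$ with $c=c_*/2$. For $\l\ge\l_0$ we have $\Delta(\l)\ge\Delta(\l_0)$, $r(\l\g)\le r(\l_0\g)$ and $q\le2\e^2/(\l\g)$. So the bracket in \eqref{vneg} is positive as soon as $\e^2/\l$ is below a fixed constant. This proves (ii).

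Let $\l=1$ and $0<\theta\le\g$. Then $2q/(1-q)\le\g$. The variational characterization of the gap gives $\g\le s_-$, hence $r:=r(\g)>0.544$. The subtracted term in \eqref{vneg} is therefore at most
\[
\frac{\g}{1-r^2}=\frac{1-r}{2r(1+r)}<0.28<\Delta(1).
\]
This proves (iii). \qed

\subsection{Proof of Theorem \ref{thm:east}, item (iv)}
Let $\theta=1$, so that the walker jumps to the right from particles and to the left from holes. We build a Lyapunov function from the position
\[
F=\min\{x\ge X:\ \xi(x)=0\}
\]
of the first hole at or to the right of the walker. The idea of following a hole comes from the comparison with the East front in \cite[Proposition 4.6]{ABF1}. Here we must also account for the delay of the walker.

We measure rates in units of $\l/2$. Each allowed flip then has rate $1$, and the walker jumps at rate $\omega:=2/\l\ge2$. Let $\zeta=\frac1{3(\omega+1)}$ and $\iota=1-\xi(F+1)$, and define $\Phi=\Psi+\psi$ by
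\[
\Psi=F+\frac\iota3,\qquad
\psi=\begin{cases}-\zeta&\text{if }\xi(X)=1,\\ 0&\text{if }\xi(X)=0,\ \xi(X-1)=1,\\ -1/3&\text{if }\xi(X)=\xi(X-1)=0 .\end{cases}
\]
We claim that the drift of $\Phi$ is nonpositive in every configuration. We use two observations.

First, the allowed flips at $F$ and $F+1$ contribute at most $(1+\iota)/3$ to the drift of $\Psi$. Indeed, if $\iota=0$ then $F$ is blocked, and a flip at $F+1$ adds $1/3$. If $\iota=1$ and $\xi(F+2)=1$, only $F$ can flip, which adds $2/3$. If $\iota=1$ and $\xi(F+2)=0$, the two flips add $1$ and $-1/3$. The flip at $F+1$ does not affect $\psi$, and after the flip at $F$ we have $\psi=-\zeta$.

Second, a transition which lowers $F$ by one leaves a hole to the right of the new position. It therefore changes $\Psi$ by $-(2+\iota)/3$.

The only other transitions which can affect $\Phi$ are the flip at $F-1$ and the jump of the walker. We distinguish three cases.

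\smallskip
\noindent\emph{Case $\xi(X)=1$.} The flip at $F-1$ lowers $F$ by one, while the jump preserves $\Psi$. Each raises $\psi$ by at most $\zeta$. The drift is at most
\[
\frac{1+\iota}3-\frac{2+\iota}3+(1+\omega)\zeta=0 .
\]

\noindent\emph{Case $\xi(X)=0$, $\xi(X-1)=1$.} Now $F=X$. The flip at $X-1$ and the jump both preserve $\Psi$, and they change $\psi$ by $-1/3$ and $-\zeta$ respectively. The drift is at most
\[
\frac{1+\iota}3-\iota\zeta-\frac13-\omega\zeta=-(1-\iota)\,\omega\zeta\le0 .
\]

\noindent\emph{Case $\xi(X)=\xi(X-1)=0$.} The flip at $X-1$ preserves $\Psi$ and raises $\psi$ by $1/3$. The jump lowers $F$ by one and raises $\psi$ by at most $1/3$. The drift is at most
\[
\frac{1+\iota}3+\iota\Big(\frac13-\zeta\Big)+\frac13-\omega\,\frac{1+\iota}3\le(2-\omega)\frac{1+\iota}3\le0 .
\]

This proves the claim. Write $\Phi=X+\chi(\tau_X\xi)$. We have shown that $\s_0+L\chi\le0$ almost surely, with strict inequality when $(\eta(-1),\eta(0),\eta(1))=(1,0,1)$.

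It remains to check that $\chi$ lies in the domain of $K$, with $K\chi$ given by the pointwise formula. Let $k(\eta)=\min\{x\ge0:\eta(x)=0\}$, which is geometric under $\nu$. The functions $\chi_n=\chi\mathbf 1_{\{k\le n\}}$ are local. At most three allowed flips affect $\chi_n$, and each changes $k$ by at most one. Hence $|\chi_n|+|K\chi_n|\le C(1+k)$, and both sequences converge a.s.\ and in $L^2(\nu)$. Since $K$ is closed, this gives what we need.

As $L^*h=0$ and $h>0$, we conclude that
\[
v(1/2,\l)=\langle\s_0,h\rangle=\langle\s_0+L\chi,h\rangle<0 .
\]
The statement for $\e$ near $1/2$ follows by continuity. \qed

\appendix
\section{Two facts on one--spin facilitated models}\label{app}

Here $\l=1$. We use the following graphical construction. Each site $x$ carries a rate one Poisson clock, and each ring carries an independent, uniformly chosen subset $V$ of $U$. At such a ring, $\s_x$ is replaced by $\s_x\s_{x+V}$. If $x+U$ is fully occupied, nothing happens. Otherwise $\s_{x+V}$ is a fair sign, and the spin at $x$ flips with probability $1/2$. So this is the process of Definition \ref{def:env}.

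The \emph{dual chain} is the Markov chain on finite subsets of $\bbZ$ in which each $x\in A$, at rate one, chooses a uniform $V\subset U$ and replaces $A$ by $A\triangle(x+V)$. It does not explode, since its size is dominated by a branching process. We write $p_t(A,A')$ for its transition probabilities. The next lemma is an instance of the duality for cancellative systems \cite{G}.

\begin{Lemma}\label{lem:dual}
We have $P_t\s_A=\sum_{A'}p_t(A,A')\,\s_{A'}$. Consequently $\bbE\prod_{i=1}^n\s_{x_i}(\xi_{s_i})\ge0$ for all sites $x_i$ and times $s_i$. For the East model the dual chain preserves $\min A$.
\end{Lemma}

\begin{proof}
Consider a ring at $x$ with mark $V$. If $x\notin A$, it does not affect $\s_A$. If $x\in A$, the value of $\s_A$ just after the ring is the value of $\s_{A\triangle(x+V)}$ just before it. Reading the rings backwards from time $t$, we get $\s_A(\xi_t)=\s_{A_t}(\xi_0)$, where $A_t$ has law $p_t(A,\cdot)$ and is independent of $\xi_0$. This proves the formula.

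Both $P_t$ and multiplication by $\s_x$ have nonnegative matrix elements in the basis $(\s_A)$, which gives the second claim. If $U=\{1\}$, a transition can only modify a site $x+1$ with $x\in A$, which gives the third.
\end{proof}

We also need the usual finite speed of propagation.

\begin{Lemma}\label{lem:speed}
Let $\Lambda,\Lambda'\subset\bbZ$ be at distance at least $D$, with $|\Lambda|+|\Lambda'|\le n$. Let $Y$ and $Y'$ be bounded by one in modulus and determined by the spins in $\Lambda$ and in $\Lambda'$, respectively, during $[0,t]$. Then
$|\mathrm{Cov}(Y,Y')|\le Ce^{Ct-cD}$.
\end{Lemma}

\begin{proof}
A chain of length $k$ from $x$ is a sequence of rings, at decreasing times in $[0,t]$, at sites $x=y_1,\dots,y_k$ with $y_{i+1}\in y_i+U$. The expected number of such chains is at most $(|U|t)^k/k!\le e^{e|U|t-k}$. Let $d=\max_{u\in U}|u|$. If there is no such chain, the spin at $x$ is determined up to time $t$ by the clocks, marks and initial spins within distance $kd$ of $x$.

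We may assume $D>2d$, and we take the largest $k$ with $2kd<D$. Outside an event of probability at most $ne^{e|U|t-k}$, the variables $Y$ and $Y'$ coincide with two independent variables bounded by one. The bound follows.
\end{proof}

\end{document}
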